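# Stable open-loop position control of traveling waves for arbitrary protocols of motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A forcing proportional to the Goldstone mode moves a reaction-diffusion wave along a prescribed path, but this open-loop control can be unstable. We prove that the defect is unavoidable if the profile is to be preserved: no additive open-loop control can stably guide an undeformed bistable front more slowly than its natural speed. We then remove the defect by steepening the profile. The resulting control is explicit and exact, and its formula does not contain the reaction kinetics. With enough steepening it is exponentially stable for all protocols at once, without any limit on velocity or acceleration. For single-component fronts we obtain the sharp threshold, in closed form for the Schlögl model. The method applies to every pulse on a stable background, to a class of multi-component fronts, to moving shapes in any dimension, and to FitzHugh-Nagumo pulses forced through the activator alone.

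---

Waves in reaction-diffusion (RD) systems can be guided by feedback [1,2] or dragged by moving heterogeneities [3,4]. Löber and Engel [5] found a particularly economical alternative. A forcing proportional to the Goldstone mode shifts a traveling wave (TW) according to a given protocol of motion, and it is computed from the profile and velocity of the free wave. Their perturbative formula was later recognized to be exact for matching initial data [6,7], and it was extended to curved waves [8] and to spots [9]. Related work determines the cheapest control that sustains a constant front speed [10].

The weak point of this approach is stability, because an open loop cannot react to errors. Löber [11] analyzed a reduced equation for the wave position. For single-component fronts and protocols slower than the free wave, he found the intended position to be unstable: a front starting slightly ahead escapes, and one starting slightly behind settles at an offset. For spots, regions of stability have been mapped numerically [9]. To our knowledge, no control of this type has been shown to stabilize arbitrary protocols in the full RD equations.

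In this Letter we construct such a control. Computing a forcing by inserting a goal trajectory into the equations goes back to Hübler and Lüscher [12]. Jackson [13] showed that this succeeds for goals inside a convergent region of state space. For ordinary differential equations, Lee, Burghi and Sepulchre [14] design references that spend enough time in such a region. A bistable front, however, passes through locally unstable states at every instant. We show that diffusion renders these states harmless when they occupy a thin layer, no matter how the layer moves. Proofs not given in the text are in the supplemental material, S1–S6.

Consider $n$ components on $\mathbb R^d$,

$$\partial_t u=D\Delta u+R(u)+\mathcal G(u)f(x,t)+h(x,t).\tag{1}$$

Here $D$ is diagonal with positive entries, the kinetics $R$ is $C^2$ with Jacobian $J$, the coupling matrix $\mathcal G$ is invertible, and $f$ is the control. The bounded disturbance $h$ is unknown. Protocols and disturbances are smooth, and initial data are bounded and uniformly continuous. The free system has a one-dimensional TW with velocity $c$,

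$$DU_c''+cU_c'+R(U_c)=0,\qquad U_c(\pm\infty)=u_\pm .\tag{2}$$

We do not assume that this TW is stable.

As the desired distribution we take $u_d=U_c(\Xi(x,t))$, with an arbitrary smooth scalar phase $\Xi$. Insert $u_d$ into Eq. (1) with $h=0$ and eliminate $R(u_d)$ by Eq. (2). This shows that $u_d$ is an exact solution under the control

$$f=\mathcal G^{-1}(u_d)\Big[(c+\partial_t\Xi-D\Delta\Xi)\,U_c'(\Xi)+(1-|\nabla\Xi|^2)\,DU_c''(\Xi)\Big].\tag{3}$$

In one dimension, a protocol $\phi(t)$ and a *steepening factor* $\kappa$ define the phase $\Xi=\kappa(x-\phi(t))$. Then

$$f=\mathcal G^{-1}(u_d)\Big[(c-\kappa\dot\phi)\,U_c'(\Xi)+(1-\kappa^2)\,DU_c''(\Xi)\Big].\tag{4}$$

The control of Ref. [5] is the case $\kappa=1$. Eq. (3) also permits a time-dependent $\kappa$, so the free wave can be steepened, moved, and released again in its natural form.

Until further notice the control is additive, i.e., $\mathcal G$ is constant. The deviation $w=u-u_d$ then obeys

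$$\partial_t w=D\Delta w+R(u_d+w)-R(u_d)+h.\tag{5}$$

Neither $f$ nor $\dot\phi$ appears here, so stability depends only on which states $u_d$ takes, and where and when it takes them. Let $\|\cdot\|$ be the supremum norm. We call a family of targets *uniformly stable* if there are $\rho,C,\lambda>0$, common to all targets and initial times $t_0$, such that $\|w(t_0)\|+\|h\|\le\rho$ implies

$$\|w(t)\|\le Ce^{-\lambda(t-t_0)}\|w(t_0)\|+C\|h\|\qquad\text{for all }t\ge t_0.\tag{6}$$

For a monotone front, Eq. (6) confines the level set $u=U_c(0)$ to a distance $O(\|w\|/\kappa)$ from $\phi(t)$. Small disturbances therefore never accumulate into a drift.

We begin with $n=d=1$ and a monotone front with $R'(u_\pm)<0$. Define

$$\Lambda(\kappa)=\sup_{\int\psi^2=1}\int\big[R'(U_c)\psi^2-\kappa^2D\psi'^2\big]\,d\xi .\tag{7}$$

Differentiating Eq. (2) gives $R'(U_c)=-(DU_c'''+cU_c'')/U_c'$. Thus $\Lambda$, like the control, is determined by $U_c$, $c$ and $D$.

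**Result 1 (S2).** *One has $\Lambda(1)=c^2/4D$. There is a unique $\kappa_*\ge1$ with $\Lambda>0$ for $\kappa<\kappa_*$ and $\Lambda<0$ for $\kappa>\kappa_*$.*

*(a) For each $\kappa>\kappa_*$, the targets $U_c(\kappa(x-\phi))$ with arbitrary protocols $\phi$ are uniformly stable.*

*(b) Let $0<\kappa<\kappa_*$, and let the protocol satisfy*

$$\limsup_{t\to\infty}\frac1t\int_0^t\dot\phi^2\,dt'<4D\Lambda(\kappa).\tag{8}$$

*Then there is $\eta>0$ with the following property. Whatever forcing $f(x,t)$ is applied, two solutions with distinct, ordered initial data cannot both stay within $\eta$ of $U_c(\kappa(x-\phi))$ for all times.*

For $\kappa=1$, Eq. (8) says that the root mean square speed of the protocol is below $|c|$. Any solution that closely tracks such a protocol with the natural profile is therefore destabilized by arbitrarily small perturbations of one sign. This holds for every additive open-loop control, including numerically optimized ones. A finite deformation is thus necessary, and part (a) shows that steepening is sufficient.

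For a constant protocol speed $s$, the growth rate underlying (b) at $\kappa=1$ is $(c^2-s^2)/4D$. Near $s=c$ it reduces to the rate $c(c-s)/2D$ of Ref. [11]. The shift $s^2/4D$ is familiar from moving-habitat problems [15].

As an example we take the Schlögl model, with $D=\mathcal G=1$ and $R=u(1-u)(u-a)$, $0<a<1$. Its front is $U_c=1/(1+e^{\xi/\sqrt2})$, with $c=(1-2a)/\sqrt2$.

**Result 2 (S3, S5).** *(a) The threshold is*

$$\kappa_*^2=\frac{8(1-r)^2}{1+2r},\qquad r=\sqrt{a(1-a)} .\tag{9}$$

*(b) No other profile does better. Suppose a stationary additive control holds a front $0<u_d<1$ connecting $1$ to $0$. If $|u_d'|\le\kappa\,u_d(1-u_d)/\sqrt2$ everywhere for some $\kappa<\kappa_*$, this front is linearly unstable.*

*(c) Let $a<1/2$ and $h=0$. There is $\rho>0$ such that, for all sufficiently large $\kappa$ and every protocol, $\|u-u_d\|\to0$ whenever $0\le u(x,0)\le u_d(x,0)+\rho$ and $u(-\infty,0)=1$.*

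The bound in (b) is $\kappa$ times the slope of the free front at the same concentration. Part (c) says that a front lagging behind the protocol by an arbitrarily large distance is still captured, so its initial position need not be known precisely.

The required deformation is moderate. For instance, $a=1/5$ gives $\kappa_*=\sqrt{8/5}$, and $\kappa_*<2\sqrt2$ for every $a$. The choice $\kappa=2\sqrt2$ yields

$$u_d=\tfrac12\big[1-\tanh(x-\phi)\big],\qquad f=u_d(1-u_d)\big(2\dot\phi+a-4+7u_d\big),\tag{10}$$

with $\Lambda=-a(1-a)$. This control accelerates, stops or reverses any Schlögl front stably.

Multi-component systems generally have neither a variational structure nor a comparison principle. We call a compact set $Q$ of states *damping* if the solutions of $\partial_tw=D\Delta w+J(q(x,t))w$ decay exponentially in the supremum norm, uniformly over all measurable fields $q$ with values in $Q$. Each of the following conditions suffices (S4):

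(i) $Q=\{u_0\}$, and all eigenvalues of $J(u_0)-k^2D$ have negative real part for every real $k$.

(ii) There is a symmetric matrix $P>0$ with $PD+DP\ge0$ and $PJ(q)+J(q)^TP<0$ for all $q\in Q$.

**Result 3 (S4).** *Let $n$ and $d$ be arbitrary, let $Q$ be damping, and let $B>0$. There is $\theta>0$ such that the following targets form a uniformly stable family: all $u_d$ with $|u_d|\le B$ for which the set*

$$E=\{(x,t):\operatorname{dist}(u_d(x,t),Q)>\theta\}$$

*has volume at most $\theta$ in every unit cube of space-time.*

Suppose that $Q=\{u_-,u_+\}$ is damping, and choose $L$ such that $\operatorname{dist}(U_c(\xi),Q)\le\theta$ for $|\xi|\ge L$. Under the control (4), the set $E$ lies in the strip $|x-\phi|\le L/\kappa$. Hence *every protocol is stable once $\kappa\ge2L/\theta$*, with constants independent of both $\phi$ and $\kappa$. If $|\dot\phi|\ge s$ throughout, each point spends at most a time $2L/(\kappa s)$ in the strip. So the original control, $\kappa=1$, is stable for all protocols faster than $2L/\theta$.

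For pulses, $u_-=u_+$, and condition (i) is just the linear stability of the rest state. It is also necessary for Eq. (6) under any additive control that leaves the distant medium at rest (S4). *Thus a pulse can be steered stably along arbitrary protocols if and only if its rest state is linearly stable*, even when the free pulse is unstable.

For fronts with linearly stable end states, condition (ii) holds with $P=1$ in all single-component and gradient systems. In general some condition beyond stability of the end states is needed. S4 gives a three-component front with stable end states that no additive open-loop control can stably confine to a given interval.

Result 3 also controls shapes. Describe the desired pattern by the zero set of a function $\Phi(x,t)$, and use Eq. (3) with $\Xi=\kappa\Phi$. Suppose that the volume of $\{|\Phi|\le\varepsilon\}$ in unit cubes tends to zero uniformly as $\varepsilon\to0$. If $\{u_-,u_+\}$ is damping, the pattern is then realized exactly, and it is stable for large $\kappa$. In contrast to Ref. [8], no small curvature is assumed, and the topology may change. An example is

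$$\Phi=\big[(x_1-b)^2+x_2^2\big]\big[(x_1+b)^2+x_2^2\big]-1,$$

which describes a closed curve that splits or merges whenever $b(t)$ passes through $1$. Since $\Phi$ is a monic quartic in $x_2$, the volume in question is at most $8\varepsilon^{1/4}$ for any $b(t)$.

Often only part of the wave has to be steepened, and only one component has to be forced. We show this for the FitzHugh-Nagumo equations with a non-invertible coupling,

$$\partial_tu=D_u\partial_x^2u+3u-u^3-v+f,\qquad \partial_tv=D_v\partial_x^2v+\tilde\epsilon(u-\delta-\gamma v),\tag{11}$$

where $\tilde\epsilon,\gamma>0$. Let $(U_c,V_c)$ be a pulse whose rest state has $|u_0|>1$. Put $u_d=U_c(\Xi)$ with $\Xi=X(x-\phi(t))$, where $X$ is a smooth increasing bijection of $\mathbb R$. As in Ref. [5], the inhibitor is left to follow: $v_d$ solves the second of Eqs. (11) with $u=u_d$, starting from $V_c(\Xi)$. It is bounded because $\gamma>0$. Substitution shows that $(u_d,v_d)$ is an exact solution for

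$$f=(c+\partial_t\Xi-D_u\partial_x^2\Xi)\,U_c'(\Xi)+\big(1-(\partial_x\Xi)^2\big)D_uU_c''(\Xi)+v_d-V_c(\Xi).\tag{12}$$

**Result 4 (S6).** *Fix $0<\sigma<3(u_0^2-1)$, and let $\ell$ be the total length of the set on which $3u_d^2<3+\sigma$. If*

$$\ell<\frac{2\sqrt{D_u\sigma}}{3+\sigma},\tag{13}$$

*then the targets $(u_d,v_d)$ with arbitrary protocols are uniformly stable.*

Eq. (13) can always be met by making $X'$ large on the bounded set where $3U_c^2<3+\sigma$, typically the front and the back of the pulse. Away from this set we may keep $X'=1$, so the excited plateau and the tail of the activator retain their natural form.

Finally, steepening also stabilizes a class of multiplicative controls.

**Result 5 (S6).** *Consider the fronts of Result 1. Let $\mathcal G(u)$ be $C^2$, with $\mathcal G>0$ and $\mathcal G''<0$ on the closed range of the front. The control (4) is uniformly stable for arbitrary protocols if*

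$$\kappa^2>\sup_\xi\frac{\mathcal GR'-\mathcal G'R}{D\,|\mathcal G''|\,U_c'^2},\tag{14}$$

*where $\mathcal G$, $R$ and their derivatives are evaluated at $U_c(\xi)$. The supremum is finite.*

In conclusion, one additional term turns Goldstone mode control into a method that is provably stable for arbitrary protocols and tolerates persistent disturbances. It still uses no feedback. For invertible coupling, its formula needs only the profile, the velocity, the diffusion coefficients and $\mathcal G$. For additively forced single-component fronts, the steepening threshold is sharp, and slow protocols cannot be stabilized without deformation.

The method has costs and limits. The control (4) has an amplitude of order $\kappa^2+\kappa|\dot\phi|$ and requires the second derivative of the profile. For general systems our threshold is not explicit, and a strongly steepened pulse is much narrower than the free one. Apart from Result 2(c), stability is local. For state-dependent couplings not covered by Result 5, such as $\mathcal G\propto u^2$, Eq. (3) remains exact, but we make no claim about its stability.

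## Supplemental material

### S1. Linear estimates

Let $A(x,t)$ be a measurable matrix field with $|A|\le\alpha$, and let $S_A(t,s)$ be the propagator of $\partial_tw=D\Delta w+Aw$. Write $\tau=t-s$. Let $g_\tau$ be the heat kernel with diffusion coefficient $D_{\max}$, and put $K=(D_{\max}/D_{\min})^{d/2}$. The heat kernel of every component is at most $Kg_\tau$. Iterating Duhamel's formula and using $g_\tau*g_{\tau'}=g_{\tau+\tau'}$ gives the pointwise bound

$$|S_A(t,s)w|\le Ke^{K\alpha\tau}\,g_\tau*|w|.\tag{15}$$

*Decay in $L^2$ implies decay in the supremum norm.* Assume $\|S_A(t,s)\|_{L^2\to L^2}\le Me^{-\sigma\tau}$ for all $t\ge s$. Fix a point $x$ and $\tau\ge1$, and split $w$ into its parts inside and outside the ball of radius $v\tau$ around $x$.

By Eq. (15), the outer part contributes at most $2^{d/2}Ke^{K\alpha\tau-v^2\tau/8D_{\max}}\|w\|$ at $x$. For a sufficiently large fixed $v$, this is $O(e^{-\sigma\tau})\|w\|$.

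The inner part has $L^2$ norm $O(\tau^{d/2})\|w\|$. Propagate it in $L^2$ up to time $t-1$. By Eq. (15), the last unit of time maps $L^2$ boundedly into $L^\infty$.

Times $\tau\le1$ are covered by Eq. (15) directly. Altogether,

$$\|S_A(t,s)\|\le M'e^{-\sigma'\tau}\qquad\text{for any }\sigma'<\sigma,\tag{16}$$

where $M'$ depends only on $M,\sigma,\sigma',\alpha,D,d$.

*Linear decay implies Eq. (6).* Let Eq. (16) hold for $A=J(u_d)$ with $\sigma'=2\lambda>0$, and let $|u_d|\le B$. For $|w|\le1$, the nonlinear remainder in Eq. (5) is at most $C_2|w|^2$. As long as $\|w\|\le r_0=\min\{1,\lambda/(M'C_2)\}$, Duhamel's formula and Gronwall's inequality give

$$\|w(t)\|\le M'e^{-\lambda(t-t_0)}\|w(t_0)\|+M'\|h\|/\lambda .$$

For small $\rho$ the right side stays below $r_0$, so the solution is global and Eq. (6) holds.

### S2. Proof of Result 1

Let a potential satisfy $q\le m$ everywhere and $q\le-\sigma$ outside a set of length $\ell$, where $m,\sigma>0$. From $\|\psi\|^2\le\|\psi\|_2\|\psi'\|_2$ and Young's inequality,

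$$\int(q\psi^2-D\psi'^2)\le\Big[-\sigma+\frac{(m+\sigma)^2\ell^2}{4D}\Big]\int\psi^2 .\tag{17}$$

Applying this with $q=R'(U_c)$ and $D$ replaced by $\kappa^2D$ shows that $\Lambda<0$ for large $\kappa$.

The function $\psi_0=-e^{c\xi/2D}U_c'$ is positive and solves $D\psi_0''+R'(U_c)\psi_0=(c^2/4D)\psi_0$. It decays at the rates $\sqrt{c^2-4DR'(u_\pm)}/2D$. It is therefore the ground state, and $\Lambda(1)=c^2/4D$.

As a supremum of affine nonincreasing functions of $\kappa^2$, $\Lambda$ is convex and nonincreasing in $\kappa^2$. Being eventually negative, it has exactly one zero $\kappa_*\ge1$.

(a) By translation and rescaling, $\Lambda(\kappa)$ is the top of the spectrum of $D\partial_x^2+R'(u_d(x,t))$ at every time $t$. The linearization of Eq. (5) thus satisfies $\frac{d}{dt}\|w\|_2^2\le2\Lambda\|w\|_2^2$ for every protocol. Now apply S1.

(b) Suppose that both solutions stay within $\eta\le1$ of $u_d$. By the strong maximum principle, their difference $w$ is positive for $t>0$. The forcing cancels, so

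$$\partial_tw=D\partial_x^2w+qw,\qquad q\ge R'(u_d)-C_3\eta,$$

where $C_3$ depends only on $R$ and the range of the front. Choose a smooth, compactly supported $\psi$ with $\int\psi^2=1$ and

$$\int\big[R'(U_c(\kappa x))\psi^2-D\psi'^2\big]\ge\Lambda-\eta .$$

Put $I(t)=\int\psi^2(x-\phi)\ln w\,dx$ and $p=\partial_xw/w$. Integrating by parts and completing the square in $\psi p$, we obtain

$$\begin{aligned}\dot I&=\int\big[D\psi^2p^2-2D\psi\psi'p+\dot\phi\,\psi^2p+q\psi^2\big]\\&\ge\int\Big[q\psi^2-D\Big(\psi'-\frac{\dot\phi\,\psi}{2D}\Big)^2\Big]\ \ge\ \Lambda-\frac{\dot\phi^2}{4D}-(1+C_3)\eta ,\end{aligned}$$

where we used $\int\psi\psi'=0$. For small $\eta$, Eq. (8) forces $I\to\infty$. This contradicts $I\le\ln2\eta$.

### S3. Proof of Result 2(a,b)

The eigenvalue problem is of Rosen-Morse type [16]. For a stationary front put $T=1-2u_d$ and $b=\frac12-a$. Then

$$R'(u_d)=\tfrac14+bT-\tfrac34T^2 .$$

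The slope condition in (b) implies $T'\le\kappa(1-T^2)/2\sqrt2$, with equality for $u_d=U_c(\kappa x)$.

For $0<\kappa\le2\sqrt2$, define $\omega\in[\frac13,1)$, $\nu$ and $\beta$ by

$$\kappa^2=\frac{6(1-\omega)^2}{\omega},\qquad\nu=\frac{\omega}{1-\omega},\qquad\beta=\frac{2b}{3(1-\omega)} .$$

Let $\psi>0$ solve $\psi'/\psi=\kappa(\beta-\nu T)/2\sqrt2$. Since $|b|<\frac12$, we have $|\beta|<\nu$, so $\psi$ decays exponentially at both ends. Using $\kappa^2\nu(\nu+1)=6$ and $\kappa^2\beta\nu=4b$, we find

$$\frac{\psi''}{\psi}+R'(u_d)\ge\frac{\kappa^2}{8}\big[(\beta-\nu T)^2-\nu(1-T^2)\big]+\frac14+bT-\frac34T^2=\frac{3\omega}{4}+\frac{b^2}{3\omega}-\frac12 .\tag{18}$$

For $u_d=U_c(\kappa x)$ equality holds. Then $\psi$ is the ground state, and the right side equals $\Lambda(\kappa)$. It vanishes at $\omega=(1+2r)/3$, which gives Eq. (9). At $\omega=\frac13$ it equals $-a(1-a)$.

For any other front in (b), Eq. (18) shows that the Rayleigh quotient of $\psi$ is at least $\Lambda(\kappa)>0$. The front is therefore linearly unstable.

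### S4. Proof of Result 3 and the accompanying statements

*Conditions (i) and (ii).* In case (i), $|e^{(J-k^2D)\tau}|\le Me^{-\sigma\tau}$ uniformly in $k$. For $k^2D_{\min}\ge|J|+1$ this follows from the Euclidean energy estimate, and for the remaining $k$ from compactness. Plancherel's theorem gives decay in $L^2$.

In case (ii), compactness of $Q$ gives $\sigma>0$ with

$$\frac d{dt}\int w^TPw=-\sum_j\int\partial_jw^T(PD+DP)\partial_jw+\int w^T(PJ+J^TP)w\le-2\sigma\int w^TPw .$$

In both cases Eq. (16) shows that $Q$ is damping.

*Result 3.* Let $q(x,t)$ be a measurable choice of a point of $Q$ nearest to $u_d(x,t)$. Put $A_0=J(q)$ and $A=J(u_d)$. There are constants $\alpha,C_4$, depending only on $R$, $Q$ and $B$, such that

$$|A|,|A_0|\le\alpha,\qquad|A-A_0|\le C_4\theta+2\alpha1_E .$$

Since $Q$ is damping, we can fix $\tau_1$, independent of the target, with $\|S_{A_0}(s+\tau_1,s)\|\le\frac14$ for all $s$. Duhamel's formula and Eq. (15) give

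$$\|(S_A-S_{A_0})(s+\tau_1,s)\|\le K^2e^{K\alpha\tau_1}\big(C_4\theta\tau_1+2\alpha\,\mathcal I\big),\tag{19}$$

where

$$\mathcal I=\sup_x\int_0^{\tau_1}\!\!\int g_\tau(x-y)\,1_E(y,s+\tau_1-\tau)\,dy\,d\tau .$$

Split the integral into the regions $\tau\le\tau_0$, $|x-y|>\varrho$, and the rest. This yields

$$\mathcal I\le\tau_0+\tau_1\int_{|y|>\varrho}g_{\tau_1}\,dy+(4\pi D_{\max}\tau_0)^{-d/2}N_0\,\theta ,$$

where $N_0$ unit cubes cover a cylinder of radius $\varrho$ and duration $\tau_1$.

Choose first $\tau_0$ small and $\varrho$ large, and then $\theta$ small, so that the right side of Eq. (19) is at most $\frac14$. Then $\|S_A(s+\tau_1,s)\|\le\frac12$ for all $s$. Iterating and using Eq. (15) gives uniform exponential decay, and S1 gives Eq. (6).

*Necessity for pulses.* Let $u_d\to u_0$ as $|x|\to\infty$, and let Eq. (6) hold. Taking $h=0$ and infinitesimal deviations gives $\|S_{J(u_d)}(t,s)\|\le Ce^{-\lambda\tau}$. The same bound holds for all spatial translates of $u_d$. Sending the translation to infinity, dominated convergence in the Duhamel series transfers it to the constant matrix $J(u_0)$. Applying it to plane waves gives condition (i).

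*A front that cannot be confined.* Let $u_1$ obey the Schlögl equation, and let

$$\partial_tu_2=\partial_x^2u_2-u_2+N\,(1-\chi(u_1))\,u_3,\qquad\partial_tu_3=\partial_x^2u_3-u_3+N\chi(u_1)\,u_2 .$$

Here $\chi$ is smooth with values in $[0,1]$, vanishes for $u_1\le\frac13$, and equals $1$ for $u_1\ge\frac23$. The front $(U_c,0,0)$ has triangular Jacobians with negative diagonals at both ends, so both end states are stable.

Fix $L>0$. Suppose that additive controls in all three equations keep $u_1\ge\frac23$ on $I_-=[-L-1,-L]$ and $u_1\le\frac13$ on $I_+=[L,L+1]$. Add an arbitrarily small positive constant to the initial values of $u_2$ and $u_3$. This does not affect $u_1$. The deviations $w_2,w_3$ solve the displayed linear equations and stay positive.

Let $m(t)$ be the smaller of $\min_{I_-}w_2$ and $\min_{I_+}w_3$. Let $g_*>0$ be the minimum of $g_\tau(y)$ over $1\le\tau\le2$ and $|y|\le2L+2$. Duhamel's formula gives

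$$m(t)\ge Ne^{-2}g_*\min_{[t-2,\,t-1]}m\qquad(t\ge2).$$

For $N\ge2e^2/g_*$ the deviation grows exponentially, whatever the control.

### S5. Proof of Result 2(c)

By Result 3 with $Q=\{0,1\}$, there is a radius $\rho<1$ in Eq. (6) that serves all large $\kappa$ and all protocols. The solution starting from $u_d+\rho$ lies above $u$ and converges to $u_d$. By comparison, it remains to treat the solution $\underline u$ starting from $\min\{u,u_d\}$.

The deficit $W=u_d-\underline u\ge0$ is initially at most $1$ and vanishes as $x\to\pm\infty$. It obeys

$$\partial_tW=\partial_x^2W+R(u_d)-R(u_d-W).$$

For $W\ge0$ define

$$H(W)=\max\{-R(-W),-R(1-W)\}=-R(1-W)+W\,(1-2a-3W)_+ .$$

This function is bistable, with simple zeros $0$, $1-a$ and $1$. Moreover,

$$\int_0^1H\,dW=-\frac{1-2a}{12}+\frac{(1-2a)^3}{54}<0 .$$

Smooth its corner and add a small constant. This gives a bistable function $\tilde H\ge H+\varepsilon$ on $[0,2]$, for some $\varepsilon>0$. Its outer zeros satisfy $0<W_1<\rho/2$ and $1<W_3<\frac32$, and $\int_{W_1}^{W_3}\tilde H<0$.

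A bistable equation has a monotone front between its stable zeros, and the sign of this integral fixes the direction of motion [17]. Hence $\partial_tW=\partial_x^2W+\tilde H(W)$ has an increasing front $\mathcal W(x-\tilde ct)$ from $W_1$ to $W_3$ with $\tilde c>0$.

Given $\theta>0$, choose $L$ such that $u_d$ is within $\theta$ of $\{0,1\}$ outside $E=\{|x-\phi|\le L/\kappa\}$. There is a constant $C_5$, depending only on $a$ and also serving as a Lipschitz constant of $H$ on $[0,2]$, such that

$$R(u_d)-R(u_d-W)\le H(W)+C_5\theta+C_51_E\qquad(0\le W\le2).$$

Let $z$ solve $\partial_tz=\partial_x^2z-z+C_51_E$ with $z(x,0)=0$. Since $\int_0^\infty e^{-\tau}(4\pi\tau)^{-1/2}d\tau=\frac12$, we have $0\le z\le C_5L/\kappa$ for every protocol. Take $\theta$ small and then $\kappa$ large, so that

$$C_5\theta+(C_5+1)\|z\|\le\varepsilon,\qquad\|z\|<\rho/2 .$$

Then both functions $z+\mathcal W(\pm x-\tilde ct+x_0)$ are supersolutions of the equation for $W$. For large $x_0$ they lie above $W$ at $t=0$. Consequently,

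$$\|W(t)\|\le\|z\|+\mathcal W(x_0-\tilde ct),$$

which is eventually below $\rho$. From that time on, Eq. (6) gives $W\to0$.

### S6. Proofs of Results 4 and 5

*Result 4.* The Jacobian of Eqs. (11) does not depend on $v_d$. For the linearized deviations $(w_1,w_2)$, the cross terms cancel in

$$\frac12\frac d{dt}\int\Big(w_1^2+\frac{w_2^2}{\tilde\epsilon}\Big)\le\int\big[(3-3u_d^2)w_1^2-D_u(\partial_xw_1)^2\big]-\gamma\int w_2^2 .$$

Apply Eq. (17) with $m=3$. Under Eq. (13), the first term on the right is at most a negative multiple of $\int w_1^2$, and the multiple does not depend on the protocol. S1 completes the proof.

*Result 5.* The numerator in Eq. (14) is negative near both end states, and $U_c'\neq0$, so the supremum is finite.

Introduce $y(u)=\int^udu'/\mathcal G(u')$ on a neighborhood of the range of the front. Eq. (1) becomes

$$\partial_ty=D\partial_x^2y+D\mathcal G'(u)(\partial_xy)^2+R/\mathcal G+f+h/\mathcal G .$$

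With $y_d=y(u_d)$, the difference $z=y-y_d$ satisfies

$$\partial_tz=D\partial_x^2z+D\mathcal G'(u)\,\partial_x(y+y_d)\,\partial_xz+\tilde qz+h/\mathcal G(u),$$

where

$$\tilde qz=D\big[\mathcal G'(u)-\mathcal G'(u_d)\big](\partial_xy_d)^2+(R/\mathcal G)(u)-(R/\mathcal G)(u_d).$$

As $z\to0$, the coefficient $\tilde q$ converges, uniformly in $x$, $t$ and the protocol, to

$$\big[\kappa^2D\mathcal G''U_c'^2+\mathcal GR'-\mathcal G'R\big]/\mathcal G .$$

By Eq. (14) this expression is negative everywhere, and its limits at infinity are $R'(u_\pm)<0$. Hence $\tilde q\le-\lambda<0$ while $\|z\|$ is below a radius independent of the protocol.

By parabolic regularity, the drift is bounded on compact time intervals after $t_0$. The maximum principle therefore gives

$$\|z(t)\|\le e^{-\lambda(t-t_0)}\|z(t_0)\|+\|h/\mathcal G\|/\lambda .$$

For small data this keeps $\|z\|$ below that radius for all times. Since $|z|$ and $|u-u_d|$ are comparable, Eq. (6) follows.
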